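\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ucr}{\operatorname{cr}}

\begin{document}

\title{A short proof of the Harary-Hill bound\\ for shellable drawings of $K_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of \'Abrego, Aichholzer, Fern\'andez-Merchant, Ramos, and Salazar says that an $s$-shellable drawing of $K_n$ with $s\ge n/2$ has at least $Z(n)$ crossings, where $Z(n)$ is the Harary-Hill number. We give a short proof. For good drawings, which are the ones that their argument treats, we apply one inclusion-exclusion inequality to each edge and add up the results. This replaces the induction, the invariant edges, and the cumulated $k$-edge counts of the earlier proofs. A parity argument then extends the proof to drawings that are not good.
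\end{abstract}

\section{Introduction}\label{sec:intro}

The drawings of $K_n$ found by Hill in the 1950s~\cite{HH} have
\[
Z(n):=\frac14\left\lfloor\frac n2\right\rfloor\left\lfloor\frac{n-1}2\right\rfloor\left\lfloor\frac{n-2}2\right\rfloor\left\lfloor\frac{n-3}2\right\rfloor
\]
crossings, and the assertion that no drawing has fewer became known as the Harary-Hill conjecture. \'Abrego, Aichholzer, Fern\'andez-Merchant, Ramos, and Salazar verified it for 2-page drawings~\cite{twopage}, and then for the much larger class of shellable drawings~\cite{shell}, defined as follows.

Fix a drawing $D$ of $K_n$ and a \emph{region} $R$ of $D$, that is, a component of $\mathbb R^2\setminus D$. A \emph{subdrawing} is obtained by deleting some vertices together with their edges. We call a vertex of a subdrawing \emph{exposed} if it lies on the boundary of the region of the subdrawing that contains $R$. It stays exposed when other vertices are deleted. Given distinct vertices $v_1,\ldots,v_s$, let $D_{ij}$ be the subdrawing that omits every $v_k$ with $k<i$ or $k>j$. The sequence is a \emph{shelling witnessed by $R$} if $v_i$ and $v_j$ are exposed in $D_{ij}$ whenever $1\le i<j\le s$. A drawing with such a sequence, for some $R$, is \emph{$s$-shellable}.

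The purpose of this note is to give a simpler proof of the main theorem of~\cite{shell}.

\begin{theorem}\label{th:main}
If $s\ge\lfloor n/2\rfloor$, then every $s$-shellable drawing of $K_n$ has at least $Z(n)$ crossings.
\end{theorem}

A drawing is \emph{good} if any two edges have at most one point in common. Two kinds of proof of Theorem~\ref{th:main} are known.

\begin{itemize}
\item The proof in~\cite{shell}, its simplification through bishellability~\cite{bishell}, and the extension in~\cite{seq} work with good drawings. They express the number of crossings through doubly cumulated counts of $k$-edges. Each count is bounded by an induction that deletes one vertex at a time and keeps track of the so-called invariant edges.
\item In 2026 OpenAI proved the whole conjecture~\cite{openai}; see the expositions by Balko~\cite{balko} and Salazar~\cite{salazar}. That proof gives much more than Theorem~\ref{th:main}. It rests on signed intersections of cycles, interpolation, and a descent in a space of polynomials in four variables.
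\end{itemize}

Our proof gives each directed edge a weight, which is a convex function of the number of vertices on its left. Inequality~\eqref{e:key} below bounds this weight by three terms: one for each end of the shelling, and one for the overlap. Summed over all edges, the three terms give $2T+2T-T$ for an explicit number $T$, and this is exactly what the theorem requires.

Several ingredients are borrowed, although we prove everything that we use. Counting crossings by the sides of edges goes back to~\cite{AF,LVWW} for straight-line drawings and to~\cite{twopage} for good drawings. Proposition~\ref{pro:exposed} is from~\cite{shell}, and the two ends of a shelling are treated separately in~\cite{bishell}. Balko, Fulek, and Kyn\v cl~\cite{BFK} allowed adjacent edges to cross an even number of times, and the idea of orienting a self-crossing triangle by a parity rule comes from their work. Close in spirit to our count is the recent preprint~\cite{kpage}, which treats 2-page drawings by arranging side counts in triangular arrays. We have seen only excerpts of it, and we claim no priority for the 2-page case of Proposition~\ref{pro:main}.

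Section~\ref{sec:good} is a complete proof in the setting of~\cite{shell,bishell}, that of good drawings. The theorem is stated in~\cite{shell} without that hypothesis, and the usual way of making a drawing good may spoil a shelling, so we remove the hypothesis in Section~\ref{sec:general}. Section~\ref{sec:remarks} records some consequences.

\section{Weights of edges and proof of Theorem~\ref{th:main} for good drawings}\label{sec:good}

As usual, edges are simple arcs, which we may take to be polygonal, and they pass through no vertex. Two edges meet only at a common end or in finitely many proper crossings, and no three edges share a crossing. We write $\ucr(D)$ for the number of crossings of $D$.

From now on $D$ has a shelling $v_1,\ldots,v_s$ witnessed by $R$, with $s\ge\lfloor n/2\rfloor$, and $S=\{v_1,\ldots,v_s\}$. Since $Z(n)=0$ for $n\le4$, we assume that $n\ge5$. Put $h=\lfloor n/2\rfloor-1$ and $h'=\lceil n/2\rceil-1$, so that $h+h'=n-2$ and $1\le h\le s-1$. Define
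\[
\varphi(m)=\begin{cases}(h-m)(h'-m)&\text{if } m\le h,\\ 0&\text{if } m\ge h,\end{cases}
\qquad\text{and}\qquad T=\sum_{i,j\ge0}\varphi(i+j).
\]
The function $\varphi$ is convex and nonincreasing. No integer lies strictly between $h$ and $h'$, so every integer $m$ satisfies
\begin{equation}\label{e:phi}
\varphi(m)+\varphi(n-2-m)=(h-m)(h'-m)=hh'-m(n-2-m).
\end{equation}

In this section $D$ is good, so each directed triangle $pqx$ is a simple closed curve. We call it \emph{positive} if $R$ lies on its right, and \emph{negative} otherwise. The sign is preserved by cyclic shifts of $p,q,x$ and changed by reversal. For a directed edge $pq$, let $L(pq)$ be the set of vertices $x$ for which $pqx$ is positive; these vertices are \emph{on the left} of $pq$. The sets $L(pq)$ and $L(qp)$ partition the other $n-2$ vertices. The \emph{total weight} of $D$ is
\[
\Phi=\sum_e\varphi(|L(e)|),
\]
where $e$ runs over all $n(n-1)$ directed edges.

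\subsection{Bounding the number of crossings by the total weight}

Let $Q=\{p,q,x,y\}$ be a set of four vertices. The edge $pq$ is \emph{separating} in $Q$ if exactly one of $x,y$ is in $L(pq)$. Let $\sigma(Q)$ be the number of separating edges in $Q$. An edge $pq$ is separating in $|L(pq)|\,|L(qp)|$ sets $Q$, so \eqref{e:phi} gives
\begin{equation}\label{e:count}
\sum_Q\bigl(3-\sigma(Q)\bigr)=3\binom n4-hh'\binom n2+\Phi=\Phi-\frac h2\binom n2 .
\end{equation}
The last step uses $3\binom n4=\frac14(n-2)(n-3)\binom n2$ and $\frac14(n-2)(n-3)=hh'-\frac h2$.

\begin{proposition}\label{pro:cr}
If $D$ is good, then $\ucr(D)\ge\Phi-\frac h2\binom n2$.
\end{proposition}

\begin{proof}
Direct the four triangles of $Q$ as $pqx$, $qpy$, $xqy$, $pxy$, so that each edge is traversed once in each direction. Any two of them share one edge, and that edge is separating exactly when the two have the same sign. The four signs split as $2+2$, $3+1$, or $4+0$, so $\sigma(Q)$ is $2$, $3$, or $6$.

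If the $K_4$ on $Q$ has no crossing, then the triangles bound its four faces, and either each has its face on the left or each has its face on the right. Exactly one face contains $R$, so the split is $3+1$. Hence $3-\sigma(Q)$ is at most the number of crossings of this $K_4$ in all cases. Each crossing belongs to just one $Q$, and the claim follows from~\eqref{e:count}.
\end{proof}

\subsection{Counting vertices on the left of the edges at an exposed vertex}

\begin{proposition}\label{pro:exposed}
Let $v$ be exposed in a good subdrawing with $m+2$ vertices. For each $0\le k\le m$, exactly two directed edges at $v$ in this subdrawing have $k$ of its vertices on their left.
\end{proposition}

\begin{proof}
Some angle between consecutive edges at $v$ belongs to the region that contains $R$. Starting there, list the edges clockwise as $vx_0,\ldots,vx_m$. For $j<k$, the angle swept clockwise from $vx_j$ to $vx_k$ avoids the starting angle, so the triangle $vx_kx_j$ separates it from $R$. It lies to the left of $vx_k$, so this triangle is positive. Thus the vertices on the left of $vx_k$ are $x_0,\ldots,x_{k-1}$, and the other $m-k$ are on the left of $x_kv$.
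\end{proof}

\subsection{Bounding the total weight of a shellable drawing}

\begin{proposition}\label{pro:main}
If $D$ is good, then $\Phi\ge3T$.
\end{proposition}

\begin{proof}
For a directed edge $e$, write $L=L(e)$. Let $A$ and $B$ be the longest initial segment and the longest final segment of $v_1,\ldots,v_s$ that contain no end of $e$. Since $\varphi$ is convex, any finite sets $X,Y$ satisfy $\varphi(|X\cap Y|)+\varphi(|X\cup Y|)\ge\varphi(|X|)+\varphi(|Y|)$. Take $X=L\cup A$ and $Y=L\cup B$. As $L\subseteq X\cap Y$ and $\varphi$ is nonincreasing, we get
\begin{equation}\label{e:key}
\varphi(|L|)\ \ge\ \varphi(|L\cup A|)+\varphi(|L\cup B|)-\varphi(|L\cup A\cup B|).
\end{equation}
We sum each term on the right over all directed edges.

The first term vanishes if $|A|\ge h$. For $i<h$, the edges with $|A|=i$ are the edges at $v_{i+1}$ in $D_{i+1,s}$, where $v_{i+1}$ is exposed. By Proposition~\ref{pro:exposed}, $|L\setminus A|$ takes each of the values $0,\ldots,n-i-2$ twice on these edges, so they contribute $2\sum_{j\ge0}\varphi(i+j)$. Hence the first term sums to $2T$. The reversed sequence is also a shelling, so the second term sums to $2T$ as well.

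The third term vanishes unless $|L\cup A\cup B|<h$. In that case $A\cup B$ misses at least two vertices of $S$, so $e$ joins $v_{i+1}$ and $v_{s-j}$, where $i=|A|$ and $j=|B|$. Then $A$ and $B$ are disjoint, and the term is at most $\varphi(i+j)$. Moreover $|L|<h$, and this holds for at most one direction of the edge. So each pair $(i,j)$ occurs at most once, and the third term sums to at most $T$. Therefore $\Phi\ge2T+2T-T$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main} for good drawings}

Propositions~\ref{pro:cr} and~\ref{pro:main} give $\ucr(D)\ge3T-\frac h2\binom n2$. The sum $T=\sum_{m=0}^{h-1}(m+1)(h-m)(h'-m)$ equals $\frac1{12}h(h+1)^2(h+2)$ if $n=2h+2$, and $\frac1{12}h(h+1)(h+2)(h+3)$ if $n=2h+3$. Thus
\begin{equation}\label{e:Z}
3T-\frac h2\binom n2=
\left\{\begin{array}{ll}\frac14(h+1)h^2(h-1)&\text{if } n=2h+2\\[3pt] \frac14(h+1)^2h^2&\text{if } n=2h+3\end{array}\right\}=Z(n),
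\end{equation}
as required.\hfill$\Box$

\section{Extending the proof to drawings that are not good}\label{sec:general}

In an arbitrary drawing, triangles may cross themselves and Proposition~\ref{pro:exposed} may fail. We show that whatever this costs in Proposition~\ref{pro:main} is recovered in Proposition~\ref{pro:cr}.

First, we may assume that
\begin{equation}\label{e:star}
\text{no two edges $vx$ and $vy$ with $v\in S$ and $x,y\notin S$ cross.}
\end{equation}
Indeed, fix a point of $R$, and for all $i<j$ fix paths from it to $v_i$ and $v_j$ that otherwise avoid $D_{ij}$. If $vx$ and $vy$ cross at $z$, exchange their portions between $v$ and $z$, pull them apart in a small disk around $z$, and erase any loops. This lowers the number of crossings. Each $D_{ij}$ contains both edges or neither, so for a small enough disk the paths still witness the shelling. Repeating the operation gives~\eqref{e:star}.

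\subsection{Orienting triangles that cross themselves}

All congruences are modulo $2$, and $\ucr(e,f)$ is the number of crossings of the edges $e$ and $f$. For a point $z$ off the triangle $pqx$, let $w(z,pqx)$ be the parity of the number of times that a path in general position from $z$ to $R$ crosses the triangle. This does not depend on the path, because the triangle is a closed curve. Let $p^+$ be a point close to $p$ and immediately to the left of $pq$. We now call $pqx$ \emph{positive} if
\[
\lambda(pqx):=w(p^+,pqx)+\ucr(pq,px)
\]
is odd. For a simple triangle this is the earlier definition.

Slide $p^+$ along the left side of $pq$ and around the corner at $q$. It crosses the triangle $\ucr(pq,px)+\ucr(pq,qx)$ times, and so $\lambda(pqx)\equiv\lambda(qxp)$. Also $\lambda(pxq)\equiv\lambda(pqx)+1$, since the points used for these two lie in the two different angles of the triangle at $p$. Thus signs behave as before under shifts and reversal. We define $L$, $\Phi$, and $\sigma$ as in Section~\ref{sec:good}, and \eqref{e:count} remains valid.

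\begin{lemma}\label{lem:parity}
The edge $pq$ is separating in $\{p,q,x,y\}$ if and only if $\ucr(pq,xy)+w(p,qxy)+w(q,pxy)$ is odd.
\end{lemma}

\begin{proof}
Each of the six edges lies in two of the four triangles, so
\[
w(p^+,pqx)+w(p^+,pqy)\equiv w(p^+,qxy)+w(p^+,pxy).
\]
Here $w(p^+,qxy)=w(p,qxy)$, and sliding $p^+$ along $pq$ to $q$ gives
\[
w(p^+,pxy)\equiv w(q,pxy)+\ucr(pq,px)+\ucr(pq,py)+\ucr(pq,xy).
\]
Hence $\lambda(pqx)+\lambda(pqy)\equiv\ucr(pq,xy)+w(p,qxy)+w(q,pxy)$.
\end{proof}

\subsection{Accounting for cyclic triples}

For each $0\le i<h$, form a tournament on the vertices of $D_{i+1,s}$ other than $v=v_{i+1}$, in which $x$ beats $y$ if $vxy$ is positive. Do the same for the reversed shelling. Let $t$ be the total number of cyclic triples in these $2h$ tournaments.

\begin{proposition}\label{pro:cr2}
$\ucr(D)\ge\Phi-\frac h2\binom n2+2t$.
\end{proposition}

\begin{proof}
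A cyclic triple $x,y,z$ in a tournament at $v$ gives a set $Q=\{v,x,y,z\}$ in which all three edges at $v$ are separating, and $v$ is the first or the last vertex of $Q\cap S$. Let $c(Q)\le2$ be the number of cyclic triples that give $Q$. If $v$ is the only vertex of $Q$ in $S$, then by~\eqref{e:star} the three edges at $v$ do not cross each other. The argument of Proposition~\ref{pro:exposed} then shows that $x,y,z$ form a transitive triple. So $c(Q)=0$ unless $|Q\cap S|\ge2$.

Let $\ucr(Q)$ count the crossings between edges of $Q$ with no common end. By~\eqref{e:count}, it suffices to prove that
\[
\sigma(Q)+\ucr(Q)\ge3+2c(Q).
\]
Summing Lemma~\ref{lem:parity} over the edges of any triangle of $Q$ shows that $\ucr(Q)$ has the parity of the number of separating edges in that triangle. Consider the three splits of signs in the proof of Proposition~\ref{pro:cr}.

\begin{itemize}
\item Split $2+2$. The separating edges are two edges with no common end. Then $c(Q)=0$ and $\ucr(Q)$ is odd, so $\sigma(Q)+\ucr(Q)\ge3$.
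\item Split $4+0$. All six edges are separating and $\ucr(Q)$ is odd, so $\sigma(Q)+\ucr(Q)\ge7$.
\item Split $3+1$. The separating edges are the three edges at one vertex, so $\sigma(Q)=3$ and $\ucr(Q)$ is even. Suppose that $c(Q)>0$, and let $p\ne q$ be the first and last vertices of $Q\cap S$. Exactly one of them is that vertex, so $c(Q)=1$ and $pq$ is separating. Both are exposed in the $K_4$ on $Q$, so both terms $w$ in Lemma~\ref{lem:parity} vanish, and $pq$ crosses the opposite edge. Thus $\ucr(Q)\ge2$.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{pro:main2}
$\Phi\ge3T-2t$.
\end{proposition}

\begin{proof}
In the proof of Proposition~\ref{pro:main}, goodness was used only to sum the first two terms of~\eqref{e:key}. Fix $i<h$, and let $d_x$ be the number of vertices beaten by $x$ in the corresponding tournament, which has $N=n-i-1$ vertices. The directed edges with $|A|=i$ contribute
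\[
G=\sum_x\bigl(\varphi(i+d_x)+\varphi(n-2-d_x)\bigr)
\]
to the first sum. The tournament has $\binom N3-\sum_x\binom{d_x}2$ cyclic triples~\cite{KBS}, because a triple is transitive exactly when one of its vertices beats the other two.

If two vertices have the same score $d$, reverse the arc between them. Their scores become $d-1$ and $d+1$, and the number of cyclic triples drops by one. The sum $G$ grows by $\Delta(i+d)+\Delta(n-2-d)$, where $\Delta(m)=\varphi(m-1)-2\varphi(m)+\varphi(m+1)$. Now $\Delta$ is nonincreasing: it is $2$ below $h$, it is $1$ or $2$ at $h$, and it is $0$ above $h$. So $G$ grows by at most $\Delta(d)+\Delta(n-2-d)$, which equals $2$ by~\eqref{e:phi}.

Repeat until the scores are $0,\ldots,N-1$, at which point $G=2\sum_{j\ge0}\varphi(i+j)$. The original $G$ falls short of this value by at most twice the original number of cyclic triples. Hence the first two terms of~\eqref{e:key} sum to at least $4T-2t$, while the third still sums to at most $T$.
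\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

By Propositions~\ref{pro:cr2} and~\ref{pro:main2} and by~\eqref{e:Z}, we have $\ucr(D)\ge3T-\frac h2\binom n2=Z(n)$.\hfill$\Box$

\section{Concluding remarks}\label{sec:remarks}

The applications in~\cite{shell} follow directly. Suppose that a circle or a line meets $D$ in $s$ vertices and nowhere else. Their order along the curve is a shelling, since the part of the curve beyond $v_i$ and $v_j$ avoids $D_{ij}$. Cylindrical and 2-page drawings have such a curve with $s\ge n/2$. In an $x$-bounded drawing, and so in a monotone one, $D_{ij}$ lies between the vertical lines through $v_i$ and $v_j$ when the vertices are numbered from left to right. This order is therefore a shelling witnessed by the unbounded region.

The proof of Proposition~\ref{pro:main} works for every convex nonincreasing function $\varphi$ that vanishes from $h$ on. For $0\le k<h$ and $\varphi(m)=\max(k+1-m,0)$, the total weight is the number $E_{\le\le k}$ of~\cite{shell}, taken with respect to $R$, and $T=\binom{k+3}3$. So the bounds $E_{\le\le k}\ge3\binom{k+3}3$ for good shellable drawings are also instances of~\eqref{e:key}.

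\end{document}
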